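\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Additive integrals of motion of quantum gases\\ in dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{exam}{Example}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Sob}{{\mathsf H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
The conservation laws of non-relativistic quantum particles with short range or Coulomb pair interactions are classified. In dimension $d\geq 2$, every translation invariant constant of motion which is asymptotically additive over distant groups of particles is a linear combination of particle numbers, spin charges, momentum and energy. In particular, there is no other quasi-local conserved charge, even if non-summable tails are admitted. Likewise, stationary statistical weights which factorize over distant groups are Gibbs weights. Nothing is assumed about the strength of the interaction, its bound states or asymptotic completeness.
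\end{abstract}

\section{Introduction}

This work determines the conservation laws of a quantum gas in $\RM^d$, $d\geq 2$. The gas consists of finitely many species of bosons and fermions, possibly with spin, and $n$ of its particles have the Hamiltonian
\begin{equation}
\label{eq-H}
H\;=\;\sum_{j=1}^n\frac{p_j^2}{2m_j}\;+\;\sum_{i<j}V_{ij}(x_i-x_j)\;.
\end{equation}
The pair potentials may have any sign and size, and they may be of short range or of Coulomb type. Thus ordinary matter, made of electrons and nuclei, is included. A constant of motion, given for all particle numbers, is called additive if on two distant groups of particles it is asymptotically the sum of its values on the groups. Charges with a local or quasi-local density have this property. The problem is to find all of them.

\subsection{Main results}

Landau and Lifshitz base the equilibrium ensembles on the postulate that a closed system has no additive integrals besides the familiar mechanical ones \cite[\S 4]{LL}. The same postulate fixes the number of equations of hydrodynamics. For classical particles, the additive integrals were classified by Gurevich \cite{Gu1}. This is the mechanical ingredient of the theorem that a stationary Gibbs measure is an equilibrium measure \cite{GS,Gu2}. Nachtergaele and Yau \cite{NY} quote that theorem when discussing the ergodic hypothesis behind their derivation of the Euler equations for a Fermi gas, but no counterpart for quantum gases seems to be known. The rigorous work on the absence of quantum conservation laws mostly concerns lattice systems, see \cite{An} for an early study and \cite{JPS} for its role in the approach to equilibrium. The method of Shiraishi \cite{Sh} excludes strictly local charges in many models. Shiraishi and Tasaki \cite{ST} also exclude extremely fast decaying tails and pose the treatment of realistic tails as a challenge. Quasi-local charges are again left open in \cite{DHM}.

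\vspace{.2cm}

For the Hamiltonians \eqref{eq-H}, with the potentials of Section~\ref{sec-ham}, the following will be proved.

\begin{itemize}
\item Every translation invariant additive integral is of the form
\begin{equation}
\label{eq-standard}
Q\;=\;\sum_{j=1}^n A_j\;+\;b\cdot\sum_{j=1}^n p_j\;+\;c\,H\;,
\end{equation}
where $b\in\RM^d$ and $c\in\RM$ do not depend on the particle numbers, and $A_j$ is a constant spin matrix depending only on the species of particle $j$ (see Theorem~\ref{theo-add}). The deviation from additivity at distance $D$ need only be $O(D^{-\delta})$ for some $\delta>\frac12$. No uniformity in $n$ is required, and $Q$ need not be a differential operator.

\item Every translation invariant family of stationary $n$-particle weights which factorizes over distant groups is of the form $e^{-Q}$ with $Q$ as in \eqref{eq-standard} (see Theorem~\ref{theo-weight}). This is a quantum version of the Gurevich--Suhov theorem at the level of the Boltzmann weights.

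\item No additive integral can be carried by bound states alone (see Proposition~\ref{prop-ion}). This includes bound states which are embedded in the continuum or lie at thresholds.
\end{itemize}

\noindent In the first two statements, the one-particle part of $Q$ is supposed to be polynomially bounded in the momentum. All operators preserve the number of particles of each species, and angular momentum is absent from \eqref{eq-standard} because it is not translation invariant. States of infinitely many particles are not considered, so the ergodic hypothesis of \cite{NY} itself is not proved. Neither dimension $d=1$ nor lattice models are covered.

\vspace{.2cm}

Related statements are known for symmetries of the $S$-matrix, notably the Coleman--Mandula theorem \cite{CM,GR} and the study of scattering invariants in \cite{Re}. In the Coleman--Mandula approach, non-trivial scattering is a hypothesis and each bound state counts as a separate particle whose internal charges remain undetermined. Here the required scattering properties are derived from \eqref{eq-H}, and the main difficulty lies precisely in the charges of the bound states.

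\subsection{Strategy of proofs}

The proof is an induction on the number of particles, in the spirit of the classical arguments in \cite{Gu1,ZS}. The one-particle part of an additive integral is a collision invariant. Once it has been identified, an operator of the form \eqref{eq-standard} can be subtracted. On a smallest system where the remainder does not vanish, it is localized in the relative coordinates and hence lives on bound states. At fixed particle number such operators do exist, so one more particle is needed to reach a contradiction.

\vspace{.2cm}

This particle is sent in with a large velocity. Conjugated with the corresponding boost, the wave operators converge to the identity, and their difference is to first order the integral of the interaction along a line. This is the high velocity method of Enss and Weder \cite{EW}, used here with Dollard's modifier \cite{Do} and for slowly decaying bound states. A propagation estimate then shows that the first order term cannot have a component of high internal energy if the charge is conserved. This avoids any discussion of the fragmentation channels. On the other hand, the term is given by Bethe's inelastic form factor \cite{Be}, which does have such a component when the momentum transfer is large.

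\vspace{.2cm}

\noindent {\bf Notations:} $\br{x}=(1+|x|^2)^{1/2}$, $\widehat V(\zeta)=\int e^{-i\zeta\cdot x}V(x)\,dx$, and $\Sob^a$ denotes the $L^2$-Sobolev space of order $a$. The constants $C$ may change from line to line.

\section{Constants of motion and cluster properties}

\subsection{The Hamiltonians}
\label{sec-ham}

Each species $\alpha$ has a mass $m_\alpha>0$, a spin space $\CM^{\ell_\alpha}$ and either Bose or Fermi statistics. The potentials $V_{\alpha\beta}=V_{\beta\alpha}$ are real and even. Each of them is supposed to be a sum $V=V^l+V^s$ of real functions with
$$
|\partial^a V^l(x)|\leq C_a\br{x}^{-1-|a|}\;\;\mbox{ for all }a\;,
\qquad
V^s\in L^1(\RM^d)\;,
\qquad
|V^s(x)|\leq C\,|x|^{-1}\br{x}^{-1}\;,
$$
where $V^s$ is bounded if $d=2$. Then $\widehat V$ is continuous away from the origin, and by Hardy's inequality
\begin{equation}
\label{eq-Hardy}
\|\br{x}Vu\|\;\leq\; C\,\|u\|_{\Sob^1}\;.
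\end{equation}
The only non-degeneracy assumption is that {\em no $\widehat V_{\alpha\beta}$ has compact support}. These hypotheses hold for the Coulomb and Yukawa potentials in $d=3$, and for every non-zero bounded even potential of compact support.

\vspace{.2cm}

A {\em system} is a multi-index $\nu=(\nu_\alpha)$ with $n=|\nu|\geq 1$. One-particle systems are denoted by their species. The Hilbert space $\Hh_\nu$ is the suitably symmetrized tensor product of the spaces $L^2(\RM^d,\CM^{\ell_\alpha})$. By \eqref{eq-Hardy}, formula \eqref{eq-H} defines an operator $H_\nu$ which is self-adjoint on $\Sob^2\cap\Hh_\nu$ and bounded below. Let $M$, $X$ and $P$ be the total mass, the center of mass and the total momentum, and let $r=(r_1,\ldots,r_n)$ with $r_j=x_j-X$. Then
$$
\Hh_\nu\;=\;\Hh_\nu^{\rm int}\otimes L^2(\RM^d_X)\;,
\qquad
H_\nu\;=\;h_\nu+\frac{P^2}{2M}\;.
$$
For $n=1$, $\Hh_\nu^{\rm int}$ is the spin space and $h_\nu=0$. By Lemma~\ref{lem-virial} in the appendix, all eigenvalues of $h_\nu$ are smaller than some number $E_\nu$. The spectral projection of $h_\nu$ on $(E_\nu,\infty)$ is denoted by $\Pi_\nu$.

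\subsection{Additive integrals and stationary weights}

Let $\Hh_\nu^E$ be the spectral subspace of $H_\nu$ for $(-\infty,E]$, and $\Dd_\nu=\bigcup_E\Hh^E_\nu$.

\begin{defini}
A constant of motion of $\nu$ is a symmetric operator on $\Dd_\nu$ which maps each $\Hh^E_\nu$ boundedly into itself and commutes with the time evolution and the translations.
\end{defini}

A {\em splitting} is a decomposition $\nu=\nu'+\nu''$ into two systems. It gives an inclusion $\Hh_\nu\subset\Hh_{\nu'}\otimes\Hh_{\nu''}$. Let $D$ denote the smallest distance between a particle of the first group and one of the second, and set $K=H_{\nu'}+H_{\nu''}$.

\begin{defini}
Let $T$ be a constant of motion of $\nu$, and $T_0$ a finite sum of tensor products of constants of motion of $\nu'$ and $\nu''$. Then $T\sim T_0$ means that there is $\delta\in(\frac12,1]$ such that, for every $E$,
\begin{equation}
\label{eq-cluster}
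\bigl|\br{\Psi,T\Theta}-\br{T_0\Psi,\Theta}\bigr|
\;\leq\;C_E\,\|\br{D}^{-\delta}\Psi\|\,\|\Theta\|\;,
\qquad
\Psi\in\Hh^E_{\nu'}\otimes\Hh^E_{\nu''}\;,\;\;\Theta\in\Hh^E_\nu\;.
\end{equation}
\end{defini}

A constant of motion of a single particle is a locally bounded Hermitian matrix function of its velocity. In the next definition, the $f_\alpha$ are polynomially bounded functions of this kind.

\begin{defini}
A family $(Q_\nu)$ of constants of motion, one for each system, is an additive integral if $Q_\alpha=f_\alpha(p/m_\alpha)$ and, for all splittings,
$$
Q_\nu\;\sim\; Q_{\nu'}\otimes\one+\one\otimes Q_{\nu''}\;.
$$
A family $(\rho_\nu)$ of constants of motion is a stationary weight if $\rho_\alpha=e^{-f_\alpha(p/m_\alpha)}$ and $\rho_\nu\sim\rho_{\nu'}\otimes\rho_{\nu''}$ for all splittings.
\end{defini}

\begin{exam}
\label{ex-quasi}
{\em In the $n$-particle sector, a quasi-local charge is a sum $Q_\nu=\sum_Jq_J$ over the non-empty sets $J$ of particles. Here $q_J$ is a symmetric, translation invariant operator which acts on the particles in $J$ and depends only on their species. Suppose that each $\br{{\rm diam}\,J}^{\delta}q_J$ is bounded from $\Sob^2$ to $L^2$, for some $\delta>\frac12$. If the $Q_\nu$ commute with the time evolution, they form an additive integral. Indeed, the l.h.s. of \eqref{eq-cluster} only contains sets $J$ meeting both groups, and these have diameter at least $D$. For smooth potentials with bounded derivatives, $\Sob^2$ may be replaced by a Sobolev space of any order, depending on $J$.
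}
\hfill $\Box$
\end{exam}

\begin{exam}
\label{ex-standard}
{\em The families \eqref{eq-standard}, with Hermitian matrices $A_\alpha$, will be called {\em standard}. They are additive integrals by Example~\ref{ex-quasi} and \eqref{eq-Hardy}. Their exponentials $e^{-Q_\nu}$ are stationary weights. In fact, the spin and momentum parts factorize exactly, and the factor $e^{-cH_\nu}$ is dealt with by Lemma~\ref{lem-calc}(ii).
}
\hfill $\Box$
\end{exam}

For $u\in\RM^d$, let $T^u=e^{-iMu\cdot X}Te^{iMu\cdot X}$ be the Galilei boost of $T$. Boosts factorize over the particles, commute with $D$, shift $P$ by $Mu$ and change $H_\nu$ into $H_\nu+u\cdot P+\frac12Mu^2$. In particular, they map each $\Hh^E_\nu$ into some $\Hh^{E'}_\nu$. Hence $T^u$ is a constant of motion if $T$ is, and $T\sim T_0$ implies $T^u\sim T_0^u$.

\subsection{Connected constants of motion}

A constant of motion $T$ of a system with $n\geq2$ is called {\em connected} if $T\sim0$ for all splittings.

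\begin{proposi}
\label{prop-conn}
Let $T$ be connected. Then, for some $\delta>\frac12$, the operator $\br{r}^\delta T$ is bounded on each $\Hh^E_\nu$. Moreover, $T$ vanishes on the continuous subspace of $h_\nu$. In particular, $T\,\Pi_\nu=0$.
\end{proposi}

\pf Fix a splitting, let $\Theta\in\Hh^E_\nu$, and let $g\in C_c^\infty(\RM)$ be real with $g(H_\nu)=\one$ on $\Hh^E_\nu$. Then
$$
T\Theta\;=\;g(K)\,T\Theta+\bigl(g(H_\nu)-g(K)\bigr)T\Theta\;.
$$
By \eqref{eq-cluster} and Lemma~\ref{lem-calc}(ii), all $\Psi\in\Hh_{\nu'}\otimes\Hh_{\nu''}$ satisfy
$$
|\br{g(K)\Psi,T\Theta}|\;\leq\; C\,\|\br{D}^{-\delta}g(K)\Psi\|\,\|\Theta\|\;\leq\; C\,\|\br{D}^{-\delta}\Psi\|\,\|\Theta\|\;.
$$
Lemma~\ref{lem-calc}(ii) also controls the second term, so that $\|\br{D}^\delta T\Theta\|\leq C\|\Theta\|$. By permutation symmetry this holds for every partition of the labelled particles into two groups. Each configuration admits a partition for which $(n-1)D$ is at least its diameter. The first claim follows.

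By duality, $\|T\Psi\|\leq C\|\br{r}^{-\delta}\Psi\|$ on $\Hh^E_\nu$. As $T$ commutes with $h_\nu$,
$$
\|T\Psi\|\;\leq\; C\,\|\br{r}^{-\delta}e^{-ith_\nu}\Psi\|\;,\qquad t\in\RM\;.
$$
On the continuous subspace of $h_\nu$, the time average of the r.h.s. tends to zero. For product vectors this is the RAGE theorem \cite{RS}, and the general case follows by density.
\qed

\section{Scattering of a fast particle}

In this section a system $\nu$, called the {\em target}, is fixed. A further particle, called the {\em probe}, has species $\beta$, mass $m$, position $y$ and momentum $k$. The relation $\sim$ refers to the splitting into target and probe.

\subsection{The moving frame}

Let $V_j$ be the potential between the probe and the $j$th particle of the target. On $\Kk=\Hh_\nu\otimes\Hh_\beta$, let
$$
K\;=\;H_\nu+\frac{k^2}{2m}\;,\qquad H\;=\;K+\sum_{j=1}^nV_j(y-x_j)\;.
$$
The probe is given the velocity $v=e/\epsilon$, where $e$ is a unit vector and $\epsilon>0$ is small. Set
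$$
B=e^{imv\cdot y}\;,\qquad
\Lambda_s=B\,e^{-i\epsilon s(v\cdot k+\frac12mv^2)}\;,\qquad
U(s)=\Lambda_s^*\,e^{-i\epsilon sH}B\;.
$$
Thus $s$ is the distance travelled by the probe, and $\Lambda_s^*\,y\,\Lambda_s=y+se$. The unitaries $U(s)$ preserve $\Sob^2$ and satisfy there
$$
i\,\partial_sU(s)\;=\;\epsilon\,(K+I_s)\,U(s)\;,\qquad I_s\;=\;\sum_{j=1}^nV_j(y+se-x_j)\;.
$$
In particular, $U(s)$ and $U(s)^*$ converge strongly to $\one$ as $\epsilon\to0$ with $s$ fixed.

\vspace{.2cm}

The orthogonal projection $\Aa$ from $\Kk$ onto $\Hh_{\nu+\beta}$ commutes with $H$. It equals $\sigma(\one\pm\sum_j\pi_j)$, where $\sigma=(\nu_\beta+1)^{-1}$ and the $\pi_j$ exchange the probe with the target particles of the same species. Since $B^*\pi_jB=e^{imv\cdot(x_j-y)}\pi_j$, the Riemann--Lebesgue lemma gives
\begin{equation}
\label{eq-exchange}
B^*\Aa B\;\longrightarrow\;\sigma\,\one\quad\mbox{ weakly as }\epsilon\to0\;.
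\end{equation}

\subsection{The wave operators at high velocity}

Fix an eigenvalue $\lambda$ of $h_\nu$, an exponent $\delta\in(\frac12,1]$ and a radius $R$. A vector in $\Kk$ is called {\em regular} if it is a finite sum of products $\psi\otimes\phi$ of the following type. The factor $\psi$ satisfies $h_\nu\psi=\lambda\psi$ and $\br{r}^\delta\psi\in L^2$. The factor $\phi=\phi(X,y)$, which includes the spin of the probe, has a smooth Fourier transform with compact support in $\{|(P,k)|<R\}$. Let $\Cc$ be the closure of the regular vectors.

\vspace{.2cm}

Let $z=y-X$ and $w=k/m-P/M$. Then $z$ and $\mu w$ are canonically conjugate, $\mu$ being the reduced mass. From now on $\epsilon$ is below a threshold depending on $R$. In particular, $\epsilon|w|\leq\frac1{10}$ on $\Cc$. With $L=\sum_jV_j^l$, Dollard's comparison dynamics is
$$
U_0(s)\;=\;e^{-i\epsilon sK-i\gamma_s(w)}\;,\qquad
\gamma_s(w)\;=\;\epsilon\int_0^sL\bigl(\tau(e+\epsilon w)\bigr)\,d\tau\;.
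$$
It acts on products by $U_0(s)(\psi\otimes\phi)=e^{-i\epsilon s\lambda}\psi\otimes\phi_s$, which defines $\phi_s$.

\begin{lemma}
\label{lem-packet}
The following estimates hold uniformly in $\epsilon$, the first two for $|s|\geq 2$.

\vspace{.1cm}

\noindent {\rm (i)} The $L^2$-norms of $\phi_s$ and $\nabla_z\phi_s$ on $\{|z|\geq|s|/5\}$ are $O(|s|^{-N})$ for all $N$.

\vspace{.1cm}

\noindent {\rm (ii)} $\bigl\|\bigl(L(z+se)-L(s(e+\epsilon w))\bigr)\phi_s\bigr\|\leq C\,s^{-2}\log|s|$.

\vspace{.1cm}

\noindent {\rm (iii)} $\int_\RM\|V_j(z+se-a)\phi_s\|^2\,ds\leq C$ for all $a\in\RM^d$.
\end{lemma}

\pf (i) On the momentum support of $\phi$, each $w$-derivative of $\gamma_s$ is $O(\log|s|)$. Furthermore, $|z-\epsilon sw|\geq|z|/2$ there whenever $|z|\geq|s|/5$. The claim follows from repeated integration by parts in the Fourier integral for $\phi_s$, with $e^{-i\gamma_s}$ treated as part of the amplitude.

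\vspace{.1cm}

(ii) Let $\theta$ be a smooth function on $[0,\infty)$ with values in $[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Set $L_s(x)=L(x+se)\,\theta(|x/s|)$ and $t=\epsilon s$. By (i) it is enough to estimate $(L_s(z)-L_s(tw))\phi_s$. Scaling gives $\int|\xi|^q|\widehat L_s(\xi)|\,d\xi\leq C|s|^{-1-q}$, and the Weyl relations give
$$
\|(e^{i\xi\cdot z}-e^{it\xi\cdot w})\phi_s\|\;\leq\;|\xi|\,\|(z-tw)\phi_s\|+\frac{|t|\,|\xi|^2}{2\mu}\;.
$$
Since $\|(z-tw)\phi_s\|=\|z\,e^{-i\gamma_s}\phi\|\leq C\log|s|$, integration against $|\widehat L_s|$ yields the claim.

\vspace{.1cm}

(iii) This is a positive commutator argument of Kato--Lavine type \cite{RS}. Let $F_s=\arctan(e\cdot(z-a)+s)$ and $F_s'=\partial_sF_s$. The total momentum commutes with $F_s$, so that
$$
\partial_s\br{\phi_s,F_s\phi_s}\;=\;\br{\phi_s,F'_s\phi_s}+i\epsilon\,\br{\phi_s,[\omega_s(w),F_s]\phi_s}\;.
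$$
Here $\omega_s(w)$ is $\frac12\mu w^2+L(s(e+\epsilon w))$ multiplied by a fixed cutoff in $w$ which equals $1$ on $\Cc$. The $\omega_s$ form a bounded set in $C_c^\infty$. Hence they act in $z$ by convolution with uniformly rapidly decreasing kernels. Moreover,
$$
|F_s(z)-F_s(z')|\;\leq\;\pi\,\br{z-z'}^2\,F'_s(z)^{\frac12}F'_s(z')^{\frac12}\;.
$$
By Young's inequality, the commutator term is therefore bounded by $C\epsilon\br{\phi_s,F'_s\phi_s}$, with $C$ independent of $\phi$, $s$ and $a$. For $C\epsilon\leq\frac12$ this implies $\int\br{\phi_s,F'_s\phi_s}\,ds\leq2\pi\|\phi\|^2$. The same applies to $\nabla_z\phi_s=(\nabla_z\phi)_s$. Now $\br{z+se-a}^{-2}\leq F'_s$, and \eqref{eq-Hardy} concludes the proof.
\qed

The limit $\epsilon\to0$ is governed by the line integrals
$$
W_j(x)\;=\;\int_\RM\bigl(V_j(x+se)-V^l_j(se)\bigr)\,ds\;,
\qquad
W\;=\;\sum_{j=1}^nW_j(y-x_j)\;.
$$
The function $W_j$ depends only on the component $x_\perp$ orthogonal to $e$, and $|W_j(x)|\leq C(1+|\log|x_\perp||)$. Away from the origin, its Fourier transform is the measure
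\begin{equation}
\label{eq-slice}
\widehat W_j(\zeta)\;=\;2\pi\,\delta_0(e\cdot\zeta)\,\widehat V_j(\zeta)\;,
\end{equation}
where $\delta_0$ is the Dirac measure on $\RM$. This is the Fourier slice theorem for the integrable functions $\eta*V_j$ with $\widehat\eta\in C_c^\infty(\RM^d\setminus\{0\})$.

\begin{proposi}
\label{prop-wave}
The strong limits $\Omega_\pm=\lim_{s\to\pm\infty}U(s)^*U_0(s)$ exist on $\Cc$. For regular $\Phi$ one has, in norm,
\begin{equation}
\label{eq-Born}
\lim_{\epsilon\to0}\,\Omega_\pm\Phi\;=\;\Phi\;,
\qquad
\lim_{\epsilon\to0}\,\frac1\epsilon\,(\Omega_+-\Omega_-)\Phi\;=\;i\,W\Phi\;.
\end{equation}
\end{proposi}

\pf It suffices to consider $\Phi=\psi\otimes\phi$. Then
$$
\partial_s\,U(s)^*U_0(s)\Phi\;=\;i\epsilon\,U(s)^*Z_s\;,
\qquad
Z_s\;=\;\bigl(I_s-L(s(e+\epsilon w))\bigr)U_0(s)\Phi\;.
$$
On bounded intervals, $U(s)^*Z_s$ converges boundedly to $(I_s-L(se))\Phi$ as $\epsilon\to0$. Hence all claims follow once it is shown that
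\begin{equation}
\label{eq-tail}
\int_{s_0\leq|s|\leq2s_0}\|Z_s\|\,ds\;\leq\; C\,s_0^{\frac12-\delta}\;,\qquad s_0\geq2\;,
\end{equation}
uniformly in $\epsilon$. By Lemma~\ref{lem-packet}(ii), it remains to estimate
$$
\bigl(V_j(z+se-r_j)-V_j^l(z+se)\bigr)\,\psi\otimes\phi_s\;.
$$
The region $|z|>|s|/4$ contributes $O(|s|^{-N})$, by Lemma~\ref{lem-packet}(i) and \eqref{eq-Hardy}. Where $|z|\leq|s|/4$ and $|r_j|\leq|s|/4$, the difference of the potentials is at most $Cs^{-2}\br{r_j}\leq C|s|^{-1-\delta}\br{r}^\delta$. Where $|z|\leq|s|/4<|r_j|$, the term with $V^l_j$ is $O(|s|^{-1-\delta})$ because of the decay of $\psi$. For the term with $V_j$ in this last region, the Cauchy--Schwarz inequality and Lemma~\ref{lem-packet}(iii) with $a=r_j$ bound the contribution to \eqref{eq-tail} by
$$
C\,s_0^{\frac12}\Bigl(\int_{|r_j|>s_0/4}|\psi(r)|^2\,dr\Bigr)^{\frac12}\;\leq\; C\,s_0^{\frac12-\delta}\;.
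$$
This proves \eqref{eq-tail}.
\qed

\subsection{The intertwining relation}

In the original frame and with the correct statistics, the wave operators are $\Gamma_\pm=\Aa B\,\Omega_\pm:\Cc\to\Hh_{\nu+\beta}$. By construction,
\begin{equation}
\label{eq-lab}
B\,\Omega_\pm\Phi\;=\;\lim_{s\to\pm\infty}e^{i\epsilon sH}\Psi_s\;,
\qquad
\Psi_s\;=\;\Lambda_sU_0(s)\Phi\;=\;e^{-i\epsilon sK}B\,e^{-i\gamma_s}\Phi\;.
\end{equation}
Since $\gamma_{s+\tau}-\gamma_s\to0$ on $\Cc$ for fixed $\tau$, the $\Gamma_\pm$ intertwine $H$ and $B^*KB$. The latter is bounded on $\Cc$, so the ranges of $\Gamma_\pm$ lie in some $\Hh^E_{\nu+\beta}$.

\begin{proposi}
\label{prop-inter}
Let $T\sim T_0$ and suppose that $B^*T_0B$ leaves $\Cc$ invariant. Then $T\,\Gamma_\pm=\Gamma_\pm B^*T_0B$ on $\Cc$.
\end{proposi}

\pf The energy of $\Psi_s$ is bounded uniformly in $s$. In the moving frame, $D$ becomes $D_s=\min_j|z+se-r_j|$. Thus $\|\br{D}^{-\delta'}\Psi_s\|\to0$ for every $\delta'>0$, by Lemma~\ref{lem-packet}(i) for regular $\Phi$ and by density for all $\Phi\in\Cc$. For $\Theta\in\Dd_{\nu+\beta}$, equations \eqref{eq-lab} and \eqref{eq-cluster} now give
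$$
\br{\Gamma_\pm\Phi,T\Theta}
\;=\;\lim_{s\to\pm\infty}\br{\Psi_s,Te^{-i\epsilon sH}\Theta}
\;=\;\lim_{s\to\pm\infty}\br{T_0\Psi_s,e^{-i\epsilon sH}\Theta}\;.
$$
As $T_0$ commutes with $K$, $P$ and $k$, the last limit is $\br{\Gamma_\pm B^*T_0B\Phi,\Theta}$.
\qed

\subsection{Escape from an ionized target}

When the target is not bound, no wave operator has been constructed. The next result is a sufficient substitute. Its proof is a variant of the maximal velocity estimate of many-body scattering theory \cite{DG}.

\begin{proposi}
\label{prop-escape}
Let $\Xi\in\Kk$ have compact spectral support w.r.t. $K$, and compact spectral support in $(E_\nu,\infty)$ w.r.t. $h_\nu$. Then there are vectors $\Xi^\epsilon$, converging to $\Xi$ as $\epsilon\to0$, such that $B\,\Xi^\epsilon$ is orthogonal to $T\,\Dd_{\nu+\beta}$ whenever $T\sim T_0$ and $T_0\Pi_\nu=0$.
\end{proposi}

\pf Choose $g_1\in C_c^\infty(\RM)$ and $g_2\in C_c^\infty((E_\nu,\infty))$ with values in $[0,1]$ such that $G=g_1(K)g_2(h_\nu)$ satisfies $G\,\Xi=\Xi$. Let $\eta\in C_c^\infty((\frac1{16},\frac18))$ be real with $\int\eta^2=1$, and $J(t)=\int_t^\infty\eta^2$. With $x=(x_1,\ldots,x_n,y)$ and $s\geq1$, let $J_s$, $\eta_s$ and $\theta_s$ be the functions $J$, $\eta$ and $\theta$ evaluated at $|x|/s$, where $\theta$ is the cutoff from the proof of Lemma~\ref{lem-packet}. Set
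$$
Y_s\;=\;G\,J_s\,G\;,\qquad \Xi_s\;=\;U(s)\,\Xi\;,\qquad u\;=\;G\,\Xi_s\;.
$$
Then $0\leq Y_s\leq\one$ and
\begin{equation}
\label{eq-Heis}
\partial_s\br{\Xi_s,Y_s\Xi_s}\;\geq\;\br{u,(\partial_sJ_s+i\epsilon[K,J_s])u}-2\epsilon\,\|[I_s,G]J_s\|\,\|\Xi\|^2\;.
\end{equation}

\noindent {\bf (i) The kinetic term:} One has $\partial_sJ_s\geq\eta_s^2/(16s)$. Since $\nabla J_s=-s^{-1}\eta_s^2\,x/|x|$,
$$
|\br{u,[K,J_s]u}|\;\leq\;\frac Cs\,\|\eta_su\|\,\|\eta_su\|_{\Sob^1}\;.
$$
Let $g_3\in C_c^\infty(\RM)$ equal $1$ on the support of $g_1$. Then $\eta_su=g_3(K)\eta_su+[\eta_s,g_3(K)]u$, so that $\|\eta_su\|_{\Sob^1}\leq C\|\eta_su\|+C/s$ by Lemma~\ref{lem-calc}(i). For small $\epsilon$, the first term in \eqref{eq-Heis} is thus bounded below by $-C\epsilon s^{-2}$.

\vspace{.1cm}

\noindent {\bf (ii) The potential term:} On the support of $\theta_s$, all distances $|y+se-x_j|$ exceed $s/2$. Hence $\theta_sI_s$ is the sum of a function with Lipschitz constant $O(s^{-2})$ and a function of size $O(s^{-2})$. By Lemma~\ref{lem-calc}(i), its commutator with $G$ is $O(s^{-2})$. Next choose $\varphi$ with Lipschitz constant $8/s$, equal to $0$ for $|x|\leq s/8$ and to $1$ for $|x|\geq s/4$. Then $(1-\theta_s)J_s=0$ and
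\begin{equation}
\label{eq-pseudo}
(1-\theta_s)\,G\,J_s\;=\;(1-\theta_s)\,[\varphi,[\varphi,G]]\,J_s\;.
\end{equation}
By Lemma~\ref{lem-calc}(i) and the Leibniz rule, the double commutator is $O(s^{-2})$ as a map from $L^2$ to $\Sob^1$. The $I_s$ are uniformly bounded from $\Sob^1$ to $L^2$. Altogether, $\|[I_s,G]J_s\|\leq Cs^{-2}$.

\vspace{.1cm}

\noindent {\bf (iii) The limit vector:} Integrating \eqref{eq-Heis} gives, for $s\geq s_0\geq1$,
$$
\|(\one-Y_s)\Xi_s\|^2\;\leq\;\br{\Xi_s,(\one-Y_s)\Xi_s}\;\leq\;\br{\Xi_{s_0},(\one-Y_{s_0})\Xi_{s_0}}+C\epsilon\;.
$$
As $\epsilon\to0$, the r.h.s. tends to $\br{\Xi,(1-J_{s_0})\Xi}$, which is arbitrarily small for large $s_0$. Let $\Xi^\epsilon$ be a weak limit of $U(s)^*Y_s\Xi_s$ along some sequence $s\to\infty$. It follows that $\Xi^\epsilon\to\Xi$.

For $\Theta\in\Dd_{\nu+\beta}$ one has, along the same sequence,
$$
\br{B\,\Xi^\epsilon,T\Theta}\;=\;\lim\,\br{\Lambda_sY_s\Xi_s,Te^{-i\epsilon sH}\Theta}\;.
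$$
The vectors $\Lambda_sY_s\Xi_s$ have energy bounded uniformly in $s$. They lie in the range of $\Pi_\nu$ and are therefore annihilated by $T_0$. Furthermore, $\|\br{D_s}^{-\delta'}GJ_s\|\to0$ for every $\delta'>0$, by \eqref{eq-pseudo} and because $D_s\geq s/2$ on the support of $\theta_s$. Hence the limit vanishes by \eqref{eq-cluster}.
\qed

\section{Classification of the conservation laws}

\subsection{The one-particle part}

\begin{proposi}
\label{prop-one}
For every additive integral and every stationary weight there are Hermitian matrices $A_\alpha$, a vector $b\in\RM^d$ and $c\in\RM$ such that, for all $\alpha$ and almost all $u$,
$$
f_\alpha(u)\;=\;A_\alpha+m_\alpha\bigl(b\cdot u+\tfrac12\,c\,u^2\bigr)\;.
$$
\end{proposi}

\pf {\bf (i) The scattering operator:} Let the target be one particle of species $\alpha$ and momentum $p$, and write $m_1=m_\alpha$, $m_2=m_\beta$ and $V=V_{\alpha\beta}$. Now $\Cc$ consists of all vectors with $|(p,k)|\leq R$. On this space consider $S=\Gamma_+^*\Gamma_-$ and
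$$
F_u\;=\;f_\alpha(u+p/m_1)\otimes\one\;+\;\one\otimes f_\beta(u+v+k/m_2)\;.
$$
Proposition~\ref{prop-inter}, applied to the boosts of $Q_{\alpha+\beta}$, gives
\begin{equation}
\label{eq-comm}
[S,F_u]\;=\;0\;,\qquad u\in\RM^d\;.
\end{equation}
For a stationary weight it gives $[S,e^{-F_u}]=0$. This is equivalent to \eqref{eq-comm}, because $F_u$ is bounded and self-adjoint on $\Cc$.

If $m_2|v|>2R$, the momenta of target and probe in \eqref{eq-lab} have disjoint supports. Thus the exchange term drops out of $\Gamma_+^*\Gamma_+$, which equals $\sigma$. Hence $S-\sigma=\Gamma_+^*(\Gamma_--\Gamma_+)$, and \eqref{eq-exchange} and \eqref{eq-Born} yield
\begin{equation}
\label{eq-Slim}
\lim_{\epsilon\to0}\,\frac1\epsilon\,\br{\Phi',(S-\sigma)\Phi}\;=\;-\,i\,\sigma\,\br{\Phi',W\Phi}
\end{equation}
for regular $\Phi$ and $\Phi'$.

\vspace{.1cm}

\noindent {\bf (ii) Removing the spin:} Let $\chi$ and $\chi'$ be unit spin vectors of target and probe, which are equal or orthogonal if $\alpha=\beta$. The operator $S$ acts on the spins only through their exchange. For orthogonal vectors, the spin matrix element $\br{\chi'\otimes\chi,F_u\,\chi\otimes\chi'}$ vanishes. Therefore \eqref{eq-comm} and \eqref{eq-Slim} remain valid in all cases if $S$ is replaced by its diagonal element in $\chi\otimes\chi'$, and $f_\alpha$, $f_\beta$ by the scalar functions $\varphi_1=\br{\chi,f_\alpha\chi}$, $\varphi_2=\br{\chi',f_\beta\chi'}$.

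Let $\Ee$ be the space of all pairs $(\varphi_1,\varphi_2)$ of polynomially bounded measurable complex functions which solve this scalar version of \eqref{eq-comm} for all $R$, $e$ and all small $\epsilon$. It is translation invariant. It contains the pair $\varphi_i=\frac12m_iu^2$, since the energy is an additive integral. It will be shown that all its elements have the form
\begin{equation}
\label{eq-pair}
\varphi_i(u)\;=\;a_i+m_i\bigl(b\cdot u+\tfrac12\,c\,u^2\bigr)\;,\qquad i=1,2\;.
\end{equation}
This implies the proposition. Indeed, for any choice of orthonormal spin bases, all diagonal entries of all $f_\alpha$ then have this form with the same $b$ and $c$. These are determined by the trace of $f_\alpha$, so they are real and independent of the bases. Polarization gives the claim.

\vspace{.1cm}

\noindent {\bf (iii) Reduction to polynomials:} Suppose that $\varphi_i=a_ie^{i\xi\cdot u}$ defines an element of $\Ee$, with $\xi\in\RM^d\setminus\{0\}$. Then $F_0=a_1e^{i\xi\cdot p/m_1}+e^{i\xi\cdot v}a_2e^{i\xi\cdot k/m_2}$. If $\xi\cdot e\neq0$, one can let $\epsilon\to0$ along sequences with $e^{i\xi\cdot v}=1$ or with $e^{i\xi\cdot v}=-1$. By \eqref{eq-Slim}, each of the two summands commutes with $W$ in the sense of forms on regular vectors, for every $R$. So if $a_i\neq0$, the function $W$ is invariant under translation by $\xi/m_i$. By \eqref{eq-slice},
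$$
(e^{i\zeta\cdot\xi/m_i}-1)\,\widehat V(\zeta)\;=\;0
$$
for all non-zero $\zeta\perp e$. Varying $e$, this holds for all $\zeta$ not parallel to $\xi$. By continuity $\widehat V$ vanishes away from the origin, contrary to the hypothesis. Hence $a_1=a_2=0$.

As a function of $u$, each matrix element of \eqref{eq-comm} is a convolution equation $\kappa_1*\varphi_1+\kappa_2*\varphi_2=0$ with integrable $\kappa_i$ of compact support. By the above, the vectors $(\widehat\kappa_1(\xi),\widehat\kappa_2(\xi))$ span $\CM^2$ for each $\xi\neq0$. Two of the equations thus have a smooth matrix symbol which is invertible near $\xi$. Consequently, for every pair in $\Ee$, the tempered distributions $\widehat\varphi_i$ are supported at the origin. So the $\varphi_i$ are polynomials, and $\Ee$ is stable under differentiation.

\vspace{.1cm}

\noindent {\bf (iv) The polynomial solutions:} For a pair $\varphi_i=a_i+m_ib_i\cdot u$, the operator $F_0$ is $b_1\cdot p+b_2\cdot k$ up to a constant. Equations \eqref{eq-Slim} and \eqref{eq-slice} give $(b_1-b_2)\cdot\zeta\,\widehat V(\zeta)=0$ for all $\zeta\neq0$. As $\widehat V\neq0$ on an open set, $b_1=b_2$.

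For a pair of degree $2$, this applies to the derivatives. So the quadratic parts are $\frac12m_i\,u\cdot Nu$ with a common symmetric matrix $N$. Up to a constant, $\epsilon F_0$ is $Ne\cdot k$ plus $\epsilon$ times a fixed polynomial in $(p,k)$. By \eqref{eq-Slim}, $Ne\cdot k$ commutes with $W$. Thus $(e\cdot N\zeta)\,\widehat V(\zeta)=0$ whenever $e\perp\zeta\neq0$. Hence $N$ has an open set of eigenvectors and is a scalar. Subtracting a multiple of the energy leaves a pair of degree at most $1$, and \eqref{eq-pair} follows.

A pair of higher degree can be differentiated to one of degree exactly $3$. By the previous case, each of its cubic parts $\varphi$ satisfies $\partial_l\varphi=c_lu^2$ for $l=1,\ldots,d$. Then $c_lu_{l'}=c_{l'}u_l$ identically. Since $d\geq2$, all $c_l$ vanish, a contradiction.
\qed

\subsection{Ionization of the bound states}

\begin{proposi}
\label{prop-ion}
Let $T_\nu$ be a connected constant of motion of $\nu$. Let $t$ be a constant of motion of a particle $\beta$ which is boundedly invertible on each $\Hh_\beta^E$. If $\nu+\beta$ has a constant of motion $T\sim T_\nu\otimes t$, then $T_\nu=0$.
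\end{proposi}

\pf {\bf (i) A bound state in the range:} Suppose $T_\nu\neq0$, and let $\delta$ be given by Proposition~\ref{prop-conn}. By that proposition, $T_\nu$ is non-zero on the eigenspace of some eigenvalue $\lambda$ of $h_\nu$. Let $\Ll\subset\Hh^{\rm int}_\nu$ be the closure of the eigenfunctions $\psi$ for $\lambda$ with $\br{r}^\delta\psi\in L^2$. Then $T_\nu$ and all its boosts map the eigenspace into $\Ll\otimes L^2(\RM^d_X)$. Being symmetric, $T_\nu$ does not vanish on this subspace.

Let $\Mm$ be the closed span of the vectors $T_\nu^u\Psi$, with $u\in\RM^d$ and $\Psi$ of bounded energy in $\Ll\otimes L^2(\RM^d_X)$. It is invariant under boosts and translations. These act irreducibly on $L^2(\RM^d_X)$, so $\Mm$ is invariant under all bounded operators on this factor. Applying rank one operators to some $T_\nu\Psi\neq0$ produces $\psi\neq0$ with
$$
h_\nu\psi=\lambda\psi\;,\qquad\br{r}^\delta\psi\in L^2\;,\qquad\psi\otimes L^2(\RM^d_X)\subset\Mm\;.
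$$
Fix $R$ and a non-zero regular vector $\Phi=\psi\otimes\phi_1(X)\otimes\phi_2(y)$ whose momenta $P$ and $k$ are bounded by $R/2$.

\vspace{.1cm}

\noindent {\bf (ii) Absence of ionization:} The operators $B^*(T^u_\nu\otimes t^u)B$ leave $\Cc$ invariant and commute with cutoffs in $P$ and $k$. Since $t$ is invertible and $\psi\otimes\phi_1\in\Mm$, the vector $\Phi$ lies in the closed span of their ranges on $\Cc$. By Proposition~\ref{prop-inter}, both $\Gamma_+\Phi$ and $\Gamma_-\Phi$ then lie in the closed span of the spaces $T^u\Dd_{\nu+\beta}$.

On the other hand, $T^u_\nu\,\Pi_\nu=0$ for all $u$. Therefore the vectors $B\,\Xi^\epsilon$ of Proposition~\ref{prop-escape} are orthogonal to this span. By \eqref{eq-exchange} and \eqref{eq-Born},
$$
0\;=\;\frac1\epsilon\,\br{\Xi^\epsilon,B^*\Aa B\,(\Omega_+-\Omega_-)\Phi}\;\longrightarrow\;i\,\sigma\,\br{\Xi,W\Phi}
\qquad\mbox{as }\epsilon\to0\;.
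$$
The admissible $\Xi$ are dense in the range of $\Pi_\nu$. Hence $\Pi_\nu W\Phi=0$ for every direction $e$.

The functions $\phi_1$ and $\phi_2$ are analytic and thus non-zero almost everywhere. As $\Pi_\nu$ acts only on the internal variables, $\Pi_\nu\sum_jW_j(z-r_j)\psi=0$ for almost all $z$. The logarithmic bound on $W_j$ and the decay of $\psi$ allow to integrate this against Schwartz functions of $z$. Using \eqref{eq-slice}, continuity in $\zeta$ and the freedom in $e$, one obtains
\begin{equation}
\label{eq-formfactor}
\Pi_\nu\sum_{j=1}^n\widehat V_j(\zeta)\,e^{-i\zeta\cdot r_j}\,\psi\;=\;0\;,\qquad\zeta\neq0\;.
\end{equation}

\noindent {\bf (iii) Large momentum transfer:} Let $|\zeta|\to\infty$ along a sequence with $\widehat V_1(\zeta)\neq0$, and set
$$
\psi_\zeta\;=\;\Bigl(\sum_j|\widehat V_j(\zeta)|^2\Bigr)^{-\frac12}\sum_j\widehat V_j(\zeta)\,e^{-i\zeta\cdot r_j}\,\psi\;.
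$$
For $n\geq2$, each $r_j$ and each $r_i-r_j$ with $i\neq j$ is a linear map from the internal configuration space onto $\RM^d$. Hence $\|\psi_\zeta\|\to\|\psi\|$ by the Riemann--Lebesgue lemma, while $\psi_\zeta\to0$ in $\Sob^{-1}$. But $\psi_\zeta=(\one-\Pi_\nu)\psi_\zeta$ by \eqref{eq-formfactor}, and $\one-\Pi_\nu$ is bounded from $\Sob^{-1}$ to $L^2$ on the internal space. Thus $\psi=0$, a contradiction.
\qed

\subsection{The classification theorems}

\begin{theo}
\label{theo-add}
Let $d\geq2$ and let the potentials satisfy the hypotheses of {\rm Section~\ref{sec-ham}}. Then every additive integral is standard. That is, there are Hermitian matrices $A_\alpha$, a vector $b\in\RM^d$ and $c\in\RM$ such that, for all systems $\nu$,
$$
Q_\nu\;=\;\sum_{j=1}^{|\nu|}A_j\;+\;b\cdot P\;+\;c\,H_\nu\;,
$$
where $A_j$ is the matrix of the species of particle $j$, acting on its spin. In particular, this holds for every conserved quasi-local charge as in {\rm Example~\ref{ex-quasi}}.
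\end{theo}

\pf By Proposition~\ref{prop-one}, subtracting a standard integral makes all $Q_\alpha$ vanish. Suppose that the remainder is non-zero, and let $\nu$ be a system with $Q_\nu\neq0$ and $|\nu|$ minimal. Then $Q_\nu$ is connected, and $Q_{\nu+\beta}\sim Q_\nu\otimes\one$ for any species $\beta$. This contradicts Proposition~\ref{prop-ion}.
\qed

\begin{theo}
\label{theo-weight}
Under the same hypotheses, every stationary weight is of the form $\rho_\nu=e^{-Q_\nu}$ with a standard integral $Q$.
\end{theo}

\pf By Proposition~\ref{prop-one} there is a standard $Q$ such that $T_\nu=\rho_\nu-e^{-Q_\nu}$ vanishes for $|\nu|=1$. Suppose that $T_\nu\neq0$ with $|\nu|$ minimal. By Example~\ref{ex-standard}, $T_\nu$ is connected and $T_{\nu+\beta}\sim T_\nu\otimes\rho_\beta$. This contradicts Proposition~\ref{prop-ion} with $t=\rho_\beta$.
\qed

Both proofs yield the conclusion for up to $n$ particles as soon as the family is given for up to $n+1$ particles. The following example shows that the additional particle is needed.

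\subsection{Example of the hydrogen plasma}

Let $d=3$ and let the species be electrons and protons of spin $\frac12$ with Coulomb interaction. By Theorem~\ref{theo-add}, the additive integrals form a real vector space of dimension $12$. It is spanned by the two particle numbers, the components of the two total spins and of the total momentum, and the energy.

\vspace{.2cm}

The projection on the ground state of the hydrogen atom is a connected constant of motion of one electron and one proton. Set to zero on the other systems, it satisfies all conditions on an additive integral up to two particles, and it counts the atoms in the ground state. By Proposition~\ref{prop-ion} it has no additive extension to three particles. Similarly, Theorem~\ref{theo-weight} leaves no freedom to choose the populations of the atomic levels in a stationary weight. If $A_\alpha=-\log z_\alpha$ is scalar and $b=0$, an atom with internal energy $\lambda$ and momentum $P$ has the weight $z_ez_p\,e^{-c(\lambda+P^2/2M)}$. This is the law of mass action, here obtained from stationarity and factorization alone.

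\appendix

\section{Two facts on Schr\"odinger operators}

The following standard results are proved in the form used above. The operators act on the spaces without permutation symmetry.

\begin{lemma}
\label{lem-calc}
Let $g\in C_c^\infty(\RM)$, and let $K$ and $D$ belong to a splitting of $\nu$.

\vspace{.1cm}

\noindent {\rm (i)} Let $\varphi$ be a real function of the positions with Lipschitz constant $l$. For $A=H_\nu$ or $A=K$, the operators $g(A)$, $[\varphi,g(A)]$ and $[\varphi,[\varphi,g(A)]]$ map $L^2$ to $\Sob^1$, with norms at most $C$, $Cl$ and $Cl^2$. For an internal Hamiltonian $A$, the same bounds hold from $L^2$ to $L^2$.

\vspace{.1cm}

\noindent {\rm (ii)} The operators $\br{D}(g(H_\nu)-g(K))$ and $\br{D}^{-\delta}g(K)\br{D}^\delta$, $0\leq\delta\leq1$, are bounded.
\end{lemma}

\pf By the Helffer--Sj\"ostrand formula \cite{DG}, it suffices to prove the bounds for the resolvents $R_A=(A-\omega)^{-1}$, with constants polynomial in $|\Im m\,\omega|^{-1}$ for bounded $\omega$. The resolvent maps $\Sob^{-1}$ to $\Sob^1$ with such a bound. The commutator $[\varphi,A]$ maps $\Sob^1$ to $\Sob^{-1}$ with norm at most $Cl$, and $[\varphi,[\varphi,A]]$ is a function bounded by $Cl^2$. So (i) follows from $[\varphi,R_A]=-R_A[\varphi,A]R_A$, first for bounded $\varphi$ and then by truncation. For an internal Hamiltonian the argument is applied with the remaining coordinates fixed.

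For (ii), let $I=H_\nu-K$. By \eqref{eq-Hardy}, $\br{D}I$ is bounded from $\Sob^1$ to $L^2$. Moreover,
$$
\br{D}(R_K-R_{H_\nu})\;=\;R_K\,\br{D}I\,R_{H_\nu}+[\br{D},R_K]\,I\,R_{H_\nu}\;.
$$
This gives the first bound. The second follows from (i) with $\varphi=\br{D}^\delta$.
\qed

\begin{lemma}
\label{lem-virial}
The eigenvalues of $h_\nu$ are bounded from above.
\end{lemma}

\pf The proof follows Weidmann's derivation of the virial theorem \cite{We}. Write $h_\nu=h_0+U$ with $h_0$ the kinetic energy. Let $\psi$ be a normalized eigenfunction, and set $\psi_a(r)=\psi(ar)$ and $U_a(r)=U(ar)$. Then $\psi_a$ is an eigenfunction of $a^{-2}h_0+U_a$ with the same eigenvalue, so that
$$
(1-a^{-2})\,\br{\psi_a,h_0\psi}\;=\;\br{\psi_a,(U_a-U)\psi}\;.
$$
For each pair potential, $a\,\partial_aV(ax)={\rm div}(xV(ax))-d\,V(ax)$ in the sense of distributions, and $xV(x)$ is bounded. Together with \eqref{eq-Hardy}, this bounds the r.h.s. by $C|a-1|\,\|\psi\|_{\Sob^1}$ for $a$ near $1$. Letting $a\to1$ gives $\br{\psi,h_0\psi}\leq C\|\psi\|_{\Sob^1}$. Hence $\|\psi\|_{\Sob^1}$, and with it the eigenvalue, is bounded by a constant depending only on $\nu$ and the potentials.
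\qed

\end{document}
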